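# Solutions of the Hull–Strominger system on simply connected threefolds with arbitrarily large second Betti number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3)$ carries a solution of the Hull–Strominger system, with the Chern connection and negative slope parameter, for every $r\ge1$. Earlier results covered only finitely many $r$. The main construction glues on the Fine–Panov threefolds of hyperbolic knots. We also determine exactly which of these manifolds, and which of the manifolds $S^1\times\#_k(S^2\times S^3)$, carry solutions of Fu–Yau type. Those solutions exist for both signs of the slope parameter.

## 1. Introduction

Let $X$ be a compact complex threefold with a nowhere vanishing holomorphic 3-form $\Omega$. A solution of the Hull–Strominger system is a Hermitian metric $\omega$ together with a Hermitian holomorphic bundle $V$ such that
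$$F_V\wedge\omega^2=0,\qquad d(\|\Omega\|_\omega\,\omega^2)=0,\qquad i\partial\bar\partial\omega=\frac{\alpha'}4\big(\operatorname{tr}R\wedge R-\operatorname{tr}F_V\wedge F_V\big).\tag{HS}$$
As in [FY, FGV], $R$ and $F_V$ are the Chern curvatures of $\omega$ and $V$, and $\alpha'\in\mathbb R$. Rescaling $\omega$ rescales $\alpha'$, so only its sign matters. Put
$$M_r=\#_r(S^2\times S^4)\,\#_{r+1}(S^3\times S^3),\qquad M'_k=S^1\times\#_k(S^2\times S^3).$$

**Known results.** Fu and Yau [FY] solved (HS) on torus bundles over K3 surfaces. Fino, Grantcharov and Vezzoni [FGV] extended this to K3 orbifolds, and stated existence on $M'_k$ for $13\le k\le22$ and on $M_r$ for $14\le r\le22$. The best later statement is due to Fino, Grantcharov and Medel [FGM]: $4\le k\le22$ and $5\le r\le22$. Fei, Huang and Picard [FHP] found solutions on infinitely many topological types, but their manifolds have infinite fundamental group.

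**New results.**

**Theorem 1.** For every $r\ge1$, $M_r$ has a complex structure with trivial canonical bundle carrying a smooth solution of (HS) with $\alpha'<0$. For $1\le r\le20$ there is also a solution with $\alpha'>0$.

To our knowledge these are the first solutions on infinitely many homotopy types of simply connected manifolds. Theorem 1 follows from the next two results.

**Theorem 2.** Let $m\ge2$, and let $K\subset S^3$ be an invertible knot such that the orbifold with cone angle $2\pi/m$ along $K$ is hyperbolic. Then the Fine–Panov threefold $X(K,m)$ is diffeomorphic to $M_{m-1}$ and carries a smooth solution of (HS) with $\alpha'<0$.

The figure-eight knot qualifies for all $m\ge4$ (see [BP] and [FP, §3]), which gives all $r\ge3$. Whether the Fine–Panov examples carry solutions was left open in [FGV, §4].

Call a solution *of Fu–Yau type* if the following hold. The manifold is a principal $T^2$-orbibundle over a Ricci-flat K3 orbifold $(\Sigma,\omega_\Sigma)$. Its complex structure is defined by a complex connection form $\theta$ with $(d\theta)^{0,2}=0$ and $d\theta\wedge\omega_\Sigma=0$. The metric is $\omega=e^u\omega_\Sigma+i\theta\wedge\bar\theta$, with $u$ a function on $\Sigma$. This is the setting of [GP, BBFTY], and it includes that of [FY, FGV, FGM].

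**Theorem 3.** $M_r$ carries a solution of Fu–Yau type if and only if $1\le r\le20$, and $M'_k$ does if and only if $3\le k\le21$. In these ranges both signs of $\alpha'$ occur.

The cases $r=1,2,3,4$ and $k=3$ are new. Theorem 3 also corrects the upper endpoints stated in [FGV, FGM]: a smooth K3 base gives $r=20$ and $k=21$.

**Scope.** In Theorem 2 the bundle $V$ has large rank. In Theorem 3 with $\alpha'>0$ we take $V$ trivial. We do not obtain the physical sign $\alpha'>0$ when $r>20$.

**Method and credit.** The manifolds of Theorem 2 are crepant resolutions of quotients of $SL_2(\mathbb C)$ [FP]. We start from invariant solutions of the kind found by Fei and Yau [FeY], and prove that their linearization has no kernel invariant under a suitable symmetry group. We then glue in ALE spaces while the rank of the gauge bundle tends to infinity, which makes the curvature concentrated on the exceptional divisors negligible in the anomaly equation.

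Varying the metric within an Aeppli class follows [GRST]. The final perturbation in $\alpha'$ is in the spirit of [CPY]. A related gluing of balanced metrics appears in [GS].

## 2. An elliptic system

Put $\Psi=\|\Omega\|_\omega\omega^2$ and define a $(1,0)$-form $\vartheta(\omega)$ by $\partial\Psi=-\vartheta\wedge\Psi$. If $\omega=ig_{a\bar b}dz^a\wedge d\bar z^b$ and $\Omega=\phi\,dz^1\wedge dz^2\wedge dz^3$, then
$$\vartheta_c=g^{a\bar b}\big(\partial_ag_{c\bar b}-\tfrac12\partial_cg_{a\bar b}\big)-\partial_c\log|\phi|.\tag{2.1}$$

Let $(W,h)$ be a Hermitian holomorphic bundle of rank $2N+1$. Write $F$ for its curvature and $F^\circ$ for the trace-free part. Set $\kappa=N(N+1)(2N+1)/3$. Suppose a metric $\omega_1$ satisfies
$$i\partial\bar\partial\omega_1=\frac1{2\kappa}\operatorname{tr}F^\circ\wedge F^\circ.\tag{2.2}$$

Our unknown is $v=(x,\sigma)$, where $x$ is a $(1,0)$-form and $\sigma$ is a trace-free Hermitian endomorphism of $W$. Put $s=N\sigma$, $\mathsf Dx=i(\partial\bar x-\bar\partial x)$, and
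$$\omega(v)=\omega_1+\mathsf Dx+\frac1\kappa\operatorname{Re}\operatorname{tr}\Big(s\,iF-i\,\bar\partial s\wedge\int_0^1e^{-ts}\partial_he^{ts}\,dt\Big).$$
The curvature $F_t=F+\bar\partial(e^{-ts}\partial_he^{ts})$ of $he^{ts}$ satisfies $\frac d{dt}\operatorname{tr}F_t^2=2i\partial\bar\partial\operatorname{tr}(s\,iF_t)$, and its trace does not depend on $t$. Integrating in $t$ and discarding a $\bar\partial$-exact term shows that $(\omega(v),he^s)$ again satisfies (2.2).

Fix an auxiliary metric $\hat\omega$ and put $\operatorname{div}x=\hat g^{a\bar b}\partial_{\bar b}x_a$. Define $\mathcal F=(\mathcal F_1,\mathcal F_2)$ by
$$\mathcal F_1(v)=\vartheta(\omega(v))+i\partial\operatorname{Im}\operatorname{div}x,\qquad \mathcal F_2(v)=-N^{-1}e^{s/2}\big(i\Lambda_{\omega(v)}F^\circ_{he^s}\big)e^{-s/2}.$$
Then $\mathcal F(v)$ is a section of the same bundle as $v$.

**Lemma 2.1.** If $X$ is compact and $\vartheta(\omega)+i\partial f=0$ with $f$ real, then $d\Psi=0$.

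*Proof.* We have $d\Psi=i(\partial f-\bar\partial f)\wedge\Psi$. Applying $d$ gives $i\partial\bar\partial f\wedge\Psi=0$. By the maximum principle $f$ is constant. ∎

Let $\mathcal L=d\mathcal F_0$, and let $\gamma=\mathsf Dx+\frac N\kappa\operatorname{tr}(\sigma\,iF)$ be the variation of the metric. With $g$ the metric of $\omega_1$,
$$\begin{aligned}\mathcal L_1v&=d\vartheta(\gamma)+i\partial\operatorname{Im}\operatorname{div}x,\\ \mathcal L_2v&=\tfrac12g^{a\bar b}(\nabla_a\nabla_{\bar b}+\nabla_{\bar b}\nabla_a)\sigma+N^{-1}g^{a\bar d}g^{c\bar b}\gamma_{c\bar d}F^\circ_{a\bar b}.\end{aligned}\tag{2.3}$$
Write $\Delta=-\nabla^*\nabla$, and identify $x$ with the real form $x+\bar x$ when applying it. If $\omega_1=\hat\omega$ is Kähler and Ricci-flat, then (2.1) gives
$$d\vartheta(\mathsf Dx)=\tfrac12\Delta x+\tfrac12\partial\big(\overline{\operatorname{div}x}-\operatorname{div}x\big),\qquad\text{so}\qquad\mathcal L_1(x,0)=\tfrac12\Delta x.\tag{2.4}$$
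For any Hermitian metric $\omega_1=\hat\omega$, this holds up to lower-order terms.

We use two facts from Bott–Chern Hodge theory on a compact threefold [S]. First, $H^{2,2}_{BC}$ is dual to $H^{1,1}_A$. Second, there is a real operator $\mathcal G$ of order $-2$ with $i\partial\bar\partial\,\mathcal G\Phi=\Phi$ for every $\partial\bar\partial$-exact $(2,2)$-form $\Phi$. It is the real part of $(i\partial\bar\partial)^*$ composed with the Green operator of the fourth-order Bott–Chern Laplacian. By averaging, it can be made equivariant under a compact group of automorphisms.

## 3. The homogeneous solution

Let $G=SL_2(\mathbb C)$. Choose a basis $\mathsf t_a$ of $\mathfrak{su}(2)$ with $[\mathsf t_a,\mathsf t_b]=\epsilon_{abc}\mathsf t_c$, and use it to identify $\mathfrak{sl}_2(\mathbb C)$ with $(\mathbb C^3,\times)$. Write $e=g^{-1}dg=e^a\mathsf t_a$ and $\bar e=\bar e^a\mathsf t_a$. Put
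$$\Omega=e^1\wedge e^2\wedge e^3,\qquad\omega_0=i\sum e^a\wedge\bar e^a.$$
The metric $\omega_0$ is Chern-flat. The forms $e^a\wedge e^b$ are closed, so $\vartheta(\omega_0)=0$.

Let $\pi$ be the irreducible representation of dimension $2N+1$, so that $\operatorname{tr}\pi(\mathsf t_a)\pi(\mathsf t_b)=-\kappa\delta_{ab}$. Give $W_0=G\times\mathbb C^{2N+1}$ the unitary connection $d+\pi(e+\bar e)$. Its curvature
$$F_0=\epsilon_{abc}\,e^a\wedge\bar e^b\,\pi(\mathsf t_c)$$
is primitive of type $(1,1)$, and
$$\operatorname{tr}F_0\wedge F_0=2\kappa\sum de^a\wedge d\bar e^a=2\kappa\,i\partial\bar\partial\omega_0.$$
So (2.2) holds and $\mathcal F(0)=0$. All these data are invariant under the action $(g,\xi)\mapsto(pgq^{-1},\pi(q)\xi)$ of $(p,q)\in G\times SU(2)$.

Let $A_a$ be the holomorphic vector fields dual to $e^a$, and let $B_a=\bar A_a$. Then
$$[A_a,A_b]=\epsilon_{abc}A_c,\qquad[A_a,B_b]=0,\qquad A_a^*=-B_a,\qquad\Box:=A\cdot B=\tfrac12\Delta.$$

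We now compute $\mathcal L$ for $\omega_1=\hat\omega=\omega_0$. Write $x=x_ae^a$. Let $\pi(\tau)$ be the orthogonal projection of $s$ to $\pi(\mathfrak{sl}_2)$, that is,
$$\tau_c=-\tfrac N\kappa\operatorname{tr}(\sigma\,\pi(\mathsf t_c))\in i\mathbb R.$$
The map $\sigma\mapsto\tau$ is parallel. It is bounded uniformly in $N$ when $\sigma$ is measured in operator norm. In the frame $e^a$,
$$\gamma_{a\bar b}=B_bx_a+A_a\bar x_b-\epsilon_{abc}\tau_c.$$
The coefficients of $\Psi$ in the closed forms $\iota_{A_a}\Omega\wedge\overline{\iota_{A_b}\Omega}$ are a constant times $(\det g)^{1/2}g^{a\bar b}$. Hence $d\vartheta(\gamma)_b=A_a\gamma_{b\bar a}-\frac12A_b\operatorname{tr}\gamma$.

Put $u=x+\tau$, so that $\bar u=\bar x-\tau$. Substitution in (2.3) gives
$$\mathcal L_1v=\Box x+A\times\bar u,\qquad\mathcal L_2v=\tfrac12\Delta\sigma+N^{-1}\pi(B\times x-A\times\bar x+2\tau).\tag{3.1}$$
On the adjoint bundle, $\frac12\Delta\tau=\Box\tau+(A+B)\times\tau-2\tau$. So the $\tau$-component of $\mathcal L_2v$ is
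$$\Box\tau+B\times u-A\times\bar u.\tag{3.2}$$
The sum of $\mathcal L_1v$ and (3.2) is $\Box u+B\times u$. The next lemma finds the kernel of this operator.

Let $\Gamma\subset PSL_2(\mathbb C)$ be a cocompact lattice with $b_1(\Gamma\backslash\mathbb H^3)=0$. Let $\tilde\Gamma\subset G$ be its preimage, and let $Q=\tilde\Gamma\backslash G$, a compact manifold.

**Lemma 3.1.** Every solution $u:Q\to\mathbb C^3$ of $\Box u+B\times u=0$ is constant.

*Proof.* Put $S_au=\mathsf t_a\times u$ and $A'=A+S$. The equation is $\mathcal Pu=0$, where $\mathcal P=A'\cdot B$. The commutation relations give
$$A\cdot(A'_bu)=A_b(A\cdot u),\qquad A\times(A\times u)=A(A\cdot u)+A\times u-(A\cdot A)u.\tag{3.3}$$
By the first identity, $\Box(A\cdot u)=0$. Since $A\cdot u$ has mean zero, it vanishes.

Consider the Casimir operators
$$A\cdot A,\qquad B\cdot B=(A\cdot A)^*,\qquad A'\cdot A'=A\cdot A+2A\times{}-2,$$
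$$\mathcal J=(A'+B)\cdot(A'+B)=A'\cdot A'+B\cdot B+2\mathcal P.$$
They commute with each other and with $\mathcal P$, and they preserve the finite-dimensional space of solutions of mean zero. Suppose this space is nonzero, and take a joint eigenvector $u$ in it:
$$A\times u=\lambda u,\qquad(A\cdot A)u=cu,\qquad(B\cdot B)u=\bar cu,\qquad\mathcal Ju=-J(J+1)u.$$
Here $J\ge0$ is an integer, because $A'+B$ generates an action of $SO(3)$. By (3.3), $c=\lambda-\lambda^2$.

Since $(B\times)^*=A\times$, the identity $\langle\mathcal Pu,u\rangle=0$ reads
$$\sum\|A_au\|^2=\bar\lambda\|u\|^2.$$
Thus $\lambda$ is real and positive. The pointwise inequality $|A\times u|^2\le2\sum|A_au_b|^2$ gives $\lambda\le2$. The formula for $\mathcal J$ gives
$$J(J+1)=-2c-2\lambda+2=2(\lambda-1)^2.$$
Hence $(J,\lambda)$ is $(1,2)$ or $(0,1)$.

Suppose $\lambda=2$. Then equality holds in the pointwise inequality, so $A_au_b=\epsilon_{abc}u_c$. This says $A'u=0$. Put $B'=B+S$. Since $(A'_a)^*=-B'_a$ and $[A'_a,B'_a]=0$, we also have $B'u=0$. Then $0=[A'_a,B'_b]u=\epsilon_{abc}S_cu$, so $u=0$.

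Suppose $J=0$. Then $(A+B)u=-Su$, so $u$ is an equivariant function on the frame bundle $Q$. In other words, it is a complex 1-form on $\Gamma\backslash\mathbb H^3$. We get $(A+B)\times u=2u$ and $(A+B)\cdot u=0$. Together with $A\times u=u$ and $A\cdot u=0$, this yields
$$(A-B)\times u=0,\qquad(A-B)\cdot u=0.$$
The fields $i(A_a-B_a)$ are the standard horizontal fields on the frame bundle. So $u$ is closed and coclosed, and it vanishes because $b_1=0$.

Both cases contradict $u\ne0$. ∎

**Lemma 3.2.** Every closed $(2,2)$-form on $Q$ is $\partial\bar\partial$-exact.

*Proof.* A $\partial$-harmonic form $u_ae^a$ satisfies $A\times u=u$ and $B\cdot u=0$. Therefore $B\times u=B\times(A\times u)=-\Box u$. By Lemma 3.1, $u$ is constant, so $u=A\times u=0$. Thus $H^{0,1}(Q)=0$. Serre duality and parallelizability give $H^{p,1}=H^{p,2}=0$ for all $p$.

It suffices to prove $H_A^{1,1}=0$. Let $\gamma$ be a $(1,1)$-form with $\partial\bar\partial\gamma=0$. Write $\partial\gamma=\bar\partial\beta$ with $\beta$ of type $(2,0)$. Then $\partial\beta$ is a constant multiple of $\Omega$, and $\int\partial\beta\wedge\bar\Omega=0$ shows that it vanishes. So $\beta=\partial\xi$. Now $\gamma+\bar\partial\xi$ is $\partial$-closed, hence $\partial$-exact. ∎

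## 4. The Fine–Panov threefolds

We recall the construction of [FP] in the form we need. Let $\Gamma\backslash\mathbb H^3$ be the orbifold of Theorem 2. Then $\Gamma$ is the quotient of the knot group $\pi_K$ by the normal closure $\mathcal N$ of $\mu^m$, where $\mu$ is a meridian. Let $Z=\operatorname{diag}(1,-1)$ and $T=\{e^{itZ}:t\in\mathbb R\}$.

Since $H^2(S^3\setminus K;\mathbb Z_2)=0$, the map $\pi_K\to\Gamma$ lifts to $\tilde\Gamma$. After conjugation and a change of sign, $\mu$ maps to $e^{i\pi Z/m}$. The longitude then maps to $e^{z_0Z}$ with $\operatorname{Re}z_0\ne0$. The lift is onto, since $\mu^m\mapsto-1$.

Let $\chi:\pi_K\to T$ be the character with $\chi(\mu)=e^{i\pi Z/m}$. It agrees with the lift on $\mathcal N$, so it descends to $\tilde\Gamma$, with $\chi(-1)=-1$. Thus $\Gamma$ acts on $G$ by $g\mapsto\gamma g\chi(\gamma)^{-1}$. The data $\Omega,\omega_0,W_0$ descend to the quotient orbifold $X_0$.

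A point with nontrivial stabilizer is equivalent to one that commutes with a noncentral power of $\mu$, hence to a diagonal matrix. Near the diagonal matrices use the coordinates
$$g=e^{zZ}e^{\mathsf w},\qquad\mathsf w=\begin{pmatrix}0&w_1\\w_2&0\end{pmatrix}.$$
The longitude acts by $z\mapsto z+z_0$. The meridian acts by $w\mapsto(e^{2\pi i/m}w_1,e^{-2\pi i/m}w_2)$. So the singular set of $X_0$ is the elliptic curve $E=\mathbb C/\langle2\pi i,z_0\rangle$. It has a neighbourhood $E\times\{|w|<r_0\}/\mathbb Z_m$, with $r_0<1$, which we call the *tube*. On the tube all data are invariant under translations of $E$, since these are left translations in $G$.

Let $Y\to\mathbb C^2/\mathbb Z_m$ be the minimal resolution, with exceptional curves $C_1,\dots,C_{m-1}$. Using it in the tube gives a crepant resolution $X=X(K,m)$ of $X_0$, with exceptional divisors $D_i=E\times C_i$. The form $\Omega$ extends to $X$ without zeros.

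**Symmetry.** By Mostow rigidity, an inversion of $K$ is realized by an element $j\in G$ that normalizes $\tilde\Gamma$ and reverses the axis of $\mu$. After a diagonal conjugation, $j=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. We have $\chi(j\gamma j^{-1})=\chi(\gamma)^{-1}$, because this holds for the normal generator $\mu$.

Therefore conjugation by $j$ and right multiplication by $T$ generate a compact group $\mathcal K$ acting on $X_0$, $X$ and $W_0$. In the tube it acts by affine isometries of $E$ and unitary maps of $w$. Objects on $X_0$ that are $T$-invariant lift to left $\tilde\Gamma$-invariant objects on $G$, so they descend to $Q$.

**Lemma 4.1.** $X$ is diffeomorphic to $M_{m-1}$.

*Proof.* The manifold $X^\circ=X_0\setminus E$ is covered by the complement of a codimension-four submanifold of $G\simeq S^3$. This complement is 2-connected. Hence $\pi_1(X^\circ)=\Gamma$ and $H_2(X^\circ)=H_2(\Gamma)$.

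Consider the exact sequence
$$0=H_2(\pi_K)\to H_2(\Gamma)\to\mathcal N/[\pi_K,\mathcal N]\to H_1(\pi_K)=\mathbb Z.$$
The third group is generated by $\mu^m$, so the last map is injective. Thus $H_2(X^\circ)=0$, while $H_1(X^\circ)=\mathbb Z_m$.

Since $Y$ is simply connected, $\mu$ dies in $X$, so $\pi_1(X)=1$. By the sequence of the pair $(X,X^\circ)$, intersection with the $D_i$ embeds $H_2(X)$ in $\mathbb Z^{m-1}$ with finite index. So the homology of $X$ is torsion-free, and the $D_i$ span $H^2(X;\mathbb Q)$.

On $D_i$, the bundles $TX$ and $\mathcal O(D_l)$ are pulled back from $C_i$. Hence the cubic form and $p_1(X)$ vanish. Also $X$ is spin. The circle $T$ has no fixed point, so the Euler number is zero and $b_3=2m$.

By Wall's theorem [W], a closed simply connected spin 6-manifold with torsion-free homology is determined by its Betti numbers, cubic form and $p_1$. These agree with those of $M_{m-1}$. ∎

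## 5. An approximate solution

Let $N$ be large, and put
$$\varepsilon=N^{-4/5},\qquad\nu=N^{-1/2}=\varepsilon^{5/8}.$$
Let $\varrho\ge\varepsilon$ be a smoothing, at scale $\varepsilon$, of $\max(\varepsilon,|w|)$ on $Y$. We also regard it as a function on $X$, made constant outside the tube. Let $\zeta$ be a cutoff function equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$.

Constants are independent of $N$, and **endomorphisms are always measured in operator norm**. We write $\xi=O(\varphi)$ if $|\nabla^l\xi|\le C_l\,\varphi\,\varrho^{-l}$ for all $l$.

We use three standard facts about $Y$, rescaled so that the exceptional set has size $\varepsilon$.

**(Y1)** There is a Ricci-flat Kähler form $\omega_Y=2i\sum dw_a\wedge d\bar w_a+O(\varepsilon^4\varrho^{-4})$ giving all $C_i$ equal area. By uniqueness, it is invariant under the unitary maps that normalize $\mathbb Z_m$ [J, §8.2].

**(Y2)** For $-2<\delta<0$ and $\varphi=O(\varrho^{\delta-2})$, the equation $\Delta\xi=\varphi$ has a solution $\xi=O(\varrho^\delta)$. For compactly supported $\varphi$ the solution decays like $|w|^{-2}$ [J, §8.3]. The same holds for 1-forms: solve Dirichlet problems on an exhaustion, and bound the solutions by a scalar solution using the maximum principle.

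**(Y3)** The sheaf of holomorphic functions on $\mathbb C^2$ of $\mathbb Z_m$-weight $k$ pulls back, modulo torsion, to a line bundle $\mathcal R_k$ on $Y$ [GV]. Multiplication by $w_1$ and $w_2$ gives holomorphic maps $\mathcal R_k\to\mathcal R_{k\pm1}$. By (Y2), $\mathcal R_k$ has a unique metric that has primitive curvature and equals $e^{\psi_k}$, with $\psi_k=O(\varepsilon^2\varrho^{-2})$, on $|w|\ge\varepsilon$. By scaling, the maps $w_a$ are $O(\varrho)$. Only $m$ different bundles $\mathcal R_k$ occur.

### The metric

Let $\omega_\flat=4i\,dz\wedge d\bar z+2i\sum dw_a\wedge d\bar w_a$, which is the value of $\omega_0$ at $w=0$. Let $\omega_\varepsilon=4i\,dz\wedge d\bar z+\omega_Y$. Define $\hat\omega=\omega_0$ outside the tube, and inside it
$$\hat\omega=\omega_\flat+\zeta(|w|/\nu)(\omega_\varepsilon-\omega_\flat)+\big(1-\zeta(|w|/\varepsilon)\big)(\omega_0-\omega_\flat).$$
This is a smooth metric on $X$, equal to $\omega_0$ for $|w|\ge2\nu$. Since $\varepsilon^4\le\nu^5$,
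$$\hat\omega-\omega_\varepsilon=O(\varrho)\ \text{ on the tube},\qquad\hat\omega-\omega_0=O(\varepsilon^4\varrho^{-4})\ \text{ for }|w|\ge2\varepsilon.\tag{5.1}$$
Hence $\vartheta(\hat\omega)$ is both $O(1)$ and $O(\varepsilon^4\varrho^{-5})$. Taking the geometric mean,
$$\vartheta(\hat\omega)=O(\varepsilon^2\varrho^{-5/2}).\tag{5.2}$$

### The bundle

We omit $\pi$ from the next few formulas. The Dolbeault operator of $W_0$ is $g^*\circ\bar\partial\circ(g^*)^{-1}$. Take the polar decomposition $e^{\mathsf w^*}e^{-\mathsf w}=\mathsf u\,e^{\mathsf q}$, with $\mathsf u\in SU(2)$ and $\mathsf q$ Hermitian. Then $\mathsf q$ vanishes to second order at $w=0$. After the unitary gauge change $\mathsf u$, the operator on the tube is
$$e^{\mathsf q}\circ\big(\bar\partial-e^{\mathsf w}Ze^{-\mathsf w}d\bar z\big)\circ e^{-\mathsf q}.\tag{5.3}$$

In this gauge, decompose $\mathbb C^{2N+1}$ into eigenlines of $\pi(Z)$, and extend $W_0$ across the exceptional set as the smooth bundle $\bigoplus_{k=-N}^N\mathcal R_k$. Replace $\mathsf q$ in (5.3) by $(1-\zeta(|w|/\varepsilon))\mathsf q$. The matrix $\pi(e^{\mathsf w}Ze^{-\mathsf w})$ is holomorphic in $w$ and $\mathbb Z_m$-equivariant. So the resulting operator is smooth on $X$ by (Y3), and it is integrable.

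This defines a holomorphic bundle $W$ on $X$. Give it the metric
$$h=\operatorname{diag}\big(e^{\zeta(|w|/\nu)\psi_k}\big).$$
Then $(W,h)=W_0$ for $|w|\ge2\nu$. Both $\hat\omega$ and $(W,h)$ are $\mathcal K$-invariant, and they are translation invariant on the tube.

**Lemma 5.1.** The curvature $F$ of $h$ satisfies
$$F=O(N+\varepsilon^2\varrho^{-4}),\qquad\Lambda_{\hat\omega}F=O(N\varepsilon^2\varrho^{-2}),$$
and $F-F_0=O(\varepsilon^2\varrho^{-4})$ for $|w|\ge2\varepsilon$.

*Proof.* It is enough to work on $|w|\le3\nu$, where $N\varrho^2\le C$. The Dolbeault operator there is $\bar\partial-\pi(Z)d\bar z+\pi(\mathfrak b)$, with $\mathfrak b=O(\varrho)$ taking values in $\mathfrak{sl}_2$. Let $\nabla^h$ be the diagonal Chern connection of $(\bigoplus\mathcal R_k,h)$. Its curvature is $F^h=O(\varepsilon^2\varrho^{-4})$. The Chern connection of $W$ is $\nabla'+\mathcal B$, where
$$\nabla'=\nabla^h+\pi(Z)(dz-d\bar z),\qquad\mathcal B=\pi(\mathfrak b)-\pi(\mathfrak b)^{*_h}.$$

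The matrix $\mathcal B$ is tridiagonal with entries $O(N\varrho)$. The commutator with $\pi(Z)$ multiplies its three diagonals by $0,\pm2$. Hence $\mathcal B=O(N\varrho)$ with respect to $\nabla'$. As $N\varrho\le C\varrho^{-1}$, the connections $\nabla'$ and $\nabla'+\mathcal B$ define the same $O$-notation. Now
$$F=F^h+d^{\nabla'}\mathcal B+\mathcal B\wedge\mathcal B=F^h+O(N).$$
For $|w|\ge2\varepsilon$, the same formula with $h=1$ gives $F_0$. Since $h-1=O(\varepsilon^2\varrho^{-2})$ there,
$$F=F^h+F_0+O(N\varepsilon^2\varrho^{-2}).$$
This proves the first and last estimates.

By (5.1), $\Lambda_{\hat\omega}F^h$ is $O(\varepsilon^2\varrho^{-3})$ for $|w|\le\nu$, and it is $O(\varepsilon^2\varrho^{-4})$ for $|w|\ge\nu$. Also $\Lambda_{\hat\omega}F_0=O(N\varepsilon^4\varrho^{-4})$. Each of these is $O(N\varepsilon^2\varrho^{-2})$, and so is the term $O(N)$ on $|w|\le2\varepsilon$. ∎

Since $(N\varrho)^{-1}\le\varepsilon^{1/4}$, it follows that
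$$N^{-1}F=O\big((\varrho+\varepsilon^{1/4})\varrho^{-1}\big).\tag{5.4}$$

### Solving (2.2)

**Lemma 5.2.** Let $\Phi$ be a closed real $\mathcal K$-invariant $(2,2)$-form supported in $|w|\le2\nu$. Suppose that $\Phi$ is translation invariant and $\int_{D_i}\Phi=0$ for all $i$. Then $\Phi=i\partial\bar\partial\beta$ for a smooth real $\mathcal K$-invariant form $\beta$ on $X$. If $\Phi=O(\varepsilon^2\varrho^{-7/2})$, we can arrange that $|\nabla^l\beta|\le C\varepsilon^2\varrho^{-3/2-l}$ for $l\le3$.

*Proof.* **Step 1: solving on $E\times Y$.** Write
$$\Phi=\Phi_4+2\operatorname{Re}(dz\wedge\Phi_3)+i\,dz\wedge d\bar z\wedge\Phi_2,$$
where $\Phi_4,\Phi_3,\Phi_2$ are closed forms on $Y$ of types $(2,2)$, $(1,2)$, $(1,1)$. We apply (Y2) with $\delta=-3/2$ to each of them.

The equation $\Phi_4=i\partial\bar\partial(f\omega_Y)$ is a Poisson equation for $f$.

The $(0,1)$-form $\varphi=\Lambda\Phi_3$ satisfies $\bar\partial^*\varphi=0$. Since $Y$ is Ricci-flat, (Y2) solves $\Delta_{\bar\partial}\psi=\varphi$. The function $\bar\partial^*\psi$ is harmonic and decays, so it vanishes. The Kähler identities then give $\Lambda\partial\bar\partial\psi=i\varphi$, that is, $\Phi_3=-i\partial\bar\partial\psi$.

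Finally, choose $f$ so that $\eta=\Phi_2-i\partial\bar\partial f$ is primitive, hence anti-self-dual. Its periods on the $C_i$ vanish, so it is exact. It decays like $|w|^{-7/2}$, and $H^1(S^3/\mathbb Z_m;\mathbb R)=0$, so it has a primitive decaying like $|w|^{-5/2}$. Stokes' theorem gives $\|\eta\|_{L^2}^2=-\int\eta\wedge\eta=0$.

After averaging over $\mathcal K$, we have $\Phi=i\partial\bar\partial\beta_1$ on $E\times Y$, with $\beta_1=O(\varepsilon^2\varrho^{-3/2})$.

**Step 2: solving on the orbifold.** Cut $\beta_1$ off between $|w|=r_0/4$ and $|w|=r_0/2$. The remaining error is closed, invariant, supported in this fixed annulus, and $O(\varepsilon^2)$. Transfer it to $Q$ and apply Lemma 3.2 with a $T$-equivariant $\mathcal G$. This writes the error as $i\partial\bar\partial\beta_2$, where $\beta_2$ is an orbifold form on $X_0$ of size at most $C_l\varepsilon^2$ in each $C^l$.

**Step 3: making $\beta_2$ smooth on $X$.** Let $\mathbb B=\{|w|<r_0/4\}\subset\mathbb C^2$. We claim that every real $\partial\bar\partial$-closed $(1,1)$-form $\gamma$ on $E\times\mathbb B$ can be written as
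$$\gamma=\mathsf Dx+\operatorname{Re}(d\bar z\wedge\alpha),\qquad\alpha\text{ a holomorphic 1-form}.\tag{5.5}$$

On $E\times\mathbb B$ we have $H^{p,1}=d\bar z\wedge H^{p,0}$ and $H^{p,2}=0$. Moreover, closed holomorphic forms of degree at least 2 have holomorphic primitives. Write $\partial\gamma=d\bar z\wedge\eta+\bar\partial\psi$ with $\eta$ holomorphic. Applying $\partial$ shows that $d\eta=0$ and that $\partial\psi$ is holomorphic. So $\eta=d\alpha_1$ with $\alpha_1$ holomorphic. After subtracting a holomorphic form from $\psi$, we have $\partial\psi=0$, so $\psi=\partial\xi$. Then $\gamma+d\bar z\wedge\alpha_1+\bar\partial\xi$ is $\partial$-closed. It therefore equals $dz\wedge\bar\alpha_2$, with $\alpha_2$ holomorphic, plus a $\partial$-exact form. Taking real parts proves (5.5).

Apply (5.5) to $\beta_2$. By the open mapping theorem for Fréchet spaces, we may take $x$ and $\alpha$ bounded by $C\varepsilon^2$ in $C^5$ on a smaller fixed tube. Average them over $\mathbb Z_m$.

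Invariant holomorphic 1-forms are generated by $dz$, $w_1dw_2$, $w_2dw_1$, $d(w_1^m)$ and $d(w_2^m)$. These extend holomorphically to $E\times Y$, and they are $O(1)$ by scaling. So $\alpha$ extends, and $\alpha=O(\varepsilon^2)$.

Let $\zeta'$ be a fixed cutoff supported in the smaller tube and equal to 1 near $E$. Then $\beta_2-\mathsf D(\zeta'x)$ is smooth on $X$, satisfies the required bounds, and has the same $\partial\bar\partial$ as $\beta_2$. Add it to the cut-off $\beta_1$ and average over $\mathcal K$. ∎

We apply the lemma to
$$\Phi=\frac1{2\kappa}\operatorname{tr}F^\circ\wedge F^\circ-i\partial\bar\partial\hat\omega.$$
It is supported in $|w|\le2\nu$. Its integral over $D_i$ vanishes, because $W|_{D_i}$ is topologically pulled back from $C_i$. Lemma 5.1 and (5.1) give
$$\Phi=O\Big(N^{-2}\varepsilon^4\varrho^{-8}+N^{-1}\varepsilon^2\varrho^{-4}+\min(\varrho^{-1},\varepsilon^4\varrho^{-6})\Big)=O(\varepsilon^2\varrho^{-7/2}).$$
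Here we used $N^{-2}=\varepsilon^{5/2}$ and $\varrho\ge\varepsilon$.

The resulting form satisfies $|\beta|\le C\varepsilon^{1/2}$. So $\omega_1=\hat\omega+\beta$ is a metric, and it satisfies (2.2) exactly. Define $\mathcal F$ using $\omega_1$, $h$ and $\hat\omega$. By (5.2), (5.4) and Lemma 5.1,
$$|\mathcal F(0)|+\varrho\,|\nabla\mathcal F(0)|\le C\varepsilon^2\varrho^{-5/2}.\tag{5.6}$$

## 6. Linear estimates independent of the rank

Let $\nabla$ be the Levi-Civita connection of $\hat\omega$, coupled to the Chern connection of $h$. Fix a small $c>0$ and define
$$|v|_{k,\delta}=\sum_{l\le k}\sup\varrho^{l-\delta}|\nabla^lv|,$$
$$\|v\|_{k,\delta}=|v|_{k,\delta}+\sup_{\mathsf c}\ \varrho(\mathsf c(0))^{k+\frac12-\delta}\,\frac{|\nabla^kv(\mathsf c(1))-P_{\mathsf c}\nabla^kv(\mathsf c(0))|}{\operatorname{length}(\mathsf c)^{1/2}}.$$
Here $\mathsf c$ runs over *all* paths of length at most $c\,\varrho(\mathsf c(0))$, and $P_{\mathsf c}$ is parallel transport. For fixed $N$ this is a norm on $C^{k,1/2}$. Matrix products, contractions and the normalized trace are bounded in these norms, with weights adding, uniformly in $N$.

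Integration along geodesics gives, for every $\eta>0$,
$$|v|_{2,\delta}\le\eta\|v\|_{2,\delta}+C_\eta|v|_{0,\delta}.\tag{6.1}$$

**Lemma 6.1.** We have $\|v\|_{2,\delta}\le C\big(\|\Delta v\|_{0,\delta-2}+|v|_{0,\delta}\big)$, with $C$ independent of $N$.

*Proof.* By cutoff functions and (6.1), it suffices to treat $v$ supported in a ball of radius comparable to $c\varrho$, allowing $|v|_{2,\delta}$ on the right. After rescaling to unit size, these balls have bounded geometry. So for the 1-form component this is the usual Schauder estimate.

For the endomorphism component we apply scalar estimates to $\ell\circ\sigma$, for all real linear functionals $\ell$ of norm one on matrices. There are two cases.

Suppose the centre has $|w|\le3\nu$. Then $F=O(\varrho^{-2})$. In a radial gauge on the rescaled ball, the connection matrices and their derivatives are bounded in operator norm. So $\Delta$ is a scalar elliptic operator plus uniformly bounded lower-order terms, and the scalar Schauder estimate applies.

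Otherwise the ball lies in the homogeneous region. Regard $\sigma$ as an equivariant matrix-valued function on the principal bundle $G\times SO(3)$. Then $\Delta=\sum X_i^2$, where the $X_i$ are the horizontal lifts of a left-invariant orthonormal frame. These fields do not depend on $N$. They satisfy Hörmander's bracket condition, because the values of the curvature span $\mathfrak{su}(2)$. For such fields and $U'\Subset U$, the subelliptic Schauder estimate [BB] states that
$$\|f\|_{C_X^{2,1/2}(U')}\le C\Big(\big\|\textstyle\sum X_i^2f\big\|_{C_X^{0,1/2}(U)}+\|f\|_{L^\infty(U)}\Big).$$
The Hölder norms here are defined by the $X_i$ and the Carnot–Carathéodory distance.

By homogeneity, one pair $U',U$ serves for all balls. Horizontal paths are exactly the lifts of paths in the base. So the supremum over $\ell$ of the Carnot–Carathéodory seminorms of $\ell\circ\sigma$ is equivalent to our path seminorm, up to the term $|\sigma|_{2,\delta}$. Multiply the estimate by $\varrho^{5/2-\delta}$ and use $\varrho\le1$. ∎

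From now on $v$ is $\mathcal K$-invariant. We write $\|v\|=\|v\|_{2,-1/2}$, and we measure $\mathcal F(v)$ and $\mathcal Lv$ in $\|\cdot\|'=\|\cdot\|_{0,-5/2}$.

**Proposition 6.2.** For large $N$, the operator $\mathcal L$ is invertible on $\mathcal K$-invariant sections, and $\|v\|\le C\|\mathcal Lv\|'$.

*Proof.* **Step 1: the form of $\mathcal L$.** We have
$$\mathcal Lv=\tfrac12\Delta v+a_2\nabla^2v+a_1\nabla v+a_0v,$$
$$|a_2|\le C\varepsilon^{1/2},\qquad\varrho|a_1|+\varrho^2|a_0|\le C(\varrho+\varepsilon^{1/4}),\tag{6.2}$$
with the same bounds for $\varrho\nabla a_i$ in place of $a_i$.

To see this, consider first the terms of (2.3) that do not contain $N^{-1}F$. For the metric $\omega_\varepsilon$ they equal $\frac12\Delta$, by (2.4). By (5.1), passing to $\hat\omega$ and its Laplacian adds lower-order terms of relative size $O(\varrho)$. Adding $\beta$ contributes terms of relative size $\varepsilon^{1/2}$. The terms containing $N^{-1}F$ are bounded by (5.4).

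By (6.2), $\mathcal L$ is homotopic to $\frac12\Delta$ through equivariant elliptic operators, so it has index zero. It remains to prove the estimate. Lemma 6.1, (6.1) and (6.2) give
$$\|v\|\le C\big(\|\mathcal Lv\|'+\sup\varrho^{1/2}|v|\big).\tag{6.3}$$

**Step 2: a barrier near the divisors.** By (Y2) and the maximum principle, there is a positive function $b=O(\varrho^{-1/2})$ on $Y$ with $\Delta_Yb=-\varrho^{-5/2}$. For small $\varrho_1$, (5.1) gives $\Delta b\le-\frac12\varrho^{-5/2}$ on $\{\varrho\le\varrho_1\}$. On that set, (6.2) gives
$$|\Delta v|\le C\big(\|\mathcal Lv\|'+(\varrho_1+\varepsilon^{1/4})\|v\|\big)\varrho^{-5/2}.$$
The maximum principle applies to $|v|$: at a maximum point, use a norming functional extended by radial parallel transport. Comparison with a multiple of $b$ yields
$$\sup_{\varrho\le\varrho_1}\varrho^{1/2}|v|\le C\|\mathcal Lv\|'+C(\varrho_1+\varepsilon^{1/4})\|v\|+\sup_{\varrho=\varrho_1}|v|,$$
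with $C$ independent of $\varrho_1$. Fix $\varrho_1$ small. Then (6.3) becomes
$$\|v\|\le C\Big(\|\mathcal Lv\|'+\sup_{\varrho\ge\varrho_1}|v|\Big).\tag{6.4}$$

**Step 3: the components $x$ and $\tau$.** Suppose the estimate fails. Then along a sequence $N\to\infty$ there are $v_N$ with $\|v_N\|=1$ and $\|\mathcal Lv_N\|'\to0$. On compact subsets of $X_0\setminus E$, the coefficients of $\mathcal L$ differ from those of (3.1) by $O(\varepsilon^2)$.

The pairs $(x_N,\tau_N)$ are sections of a fixed bundle, and they are locally bounded in $C^{2,1/2}$. A subsequence converges in $C^2_{\rm loc}$ to a pair $(x,\tau)$ that is annihilated by $\mathcal L_1$ and by (3.2). Regard it as a function on $Q$ minus a submanifold of codimension four. It is bounded by $C\,\mathrm{dist}^{-1/2}$. So it solves the same elliptic system on $Q$ in the sense of distributions, and hence it is smooth.

By Lemma 3.1, $u=x+\tau$ is constant. Then $\Box x=\Box\tau=0$, so $x$ and $\tau$ are constant. No nonzero vector of $\mathbb C^3$ is fixed by both $\operatorname{Ad}T$ and $\operatorname{Ad}j$. Therefore $x=\tau=0$. By (3.1), $\Delta\sigma_N\to0$ locally uniformly.

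**Step 4: the rest of $\sigma$.** By (6.4), $\sup_{\varrho\ge\varrho_1}|\sigma_N|\ge c_0>0$. Let $P$ be the principal $SO(3)$-bundle underlying $W_0$ over $X_0\setminus E$. Choose functionals $\ell_N$ of norm one such that $f_N=\ell_N\circ\sigma_N:P\to\mathbb R$ is at least $c_0$ at some point over $\{\varrho\ge\varrho_1\}$.

The horizontal gradients $\nabla_Hf_N$ are locally bounded. By the bracket condition the $f_N$ are locally equicontinuous, so a subsequence converges locally uniformly to some $f\ne0$.

Let $\varphi$ be a cutoff that vanishes for $|w|\le t$ and equals 1 for $|w|\ge2t$. Integration by parts gives
$$\limsup_N\int\varphi^2|\nabla_Hf_N|^2\le4\int f^2|\nabla\varphi|^2\le Ct^{-1}t^{-2}t^4=Ct.$$
So $\nabla_Hf=0$, and $f$ is constant by the bracket condition. But $\sigma_N$ is trace-free and $\pi$ is irreducible, so $f_N$ has mean zero on every fibre by Schur's lemma. Hence $f=0$, a contradiction. ∎

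## 7. Proof of Theorem 2

### Solving $\mathcal F=0$

Since $\varrho\ge\varepsilon$ and $N=\varepsilon^{-5/4}$,
$$\|s\|_{2,0}+\|\nabla v\|_{1,0}+\|\varrho^{-1}v\|_{1,0}\le C\varepsilon^{-7/4}\|v\|.\tag{7.1}$$

Expand $\mathcal F$ as a power series in $v$, using the geometric series for the inverse metric and the formula
$$N^{-1}e^{-ts}\partial_he^{ts}=\frac{1-e^{-t\operatorname{ad}s}}{\operatorname{ad}s}\,\partial_h\sigma.$$
The map $N^2\kappa^{-1}\operatorname{tr}$ is a bounded multiple of the normalized trace, and $N^{-1}F=O(\varrho^{-1})$. So $\omega(v)-\omega_1$ consists of $\mathsf Dx$, a term $O(\varrho^{-1})\sigma$, and a term bilinear in $\nabla\sigma$ whose coefficient is an entire function of $\operatorname{ad}s$. By (7.1), its part of degree $k$ has multilinear norm at most $C^k\varepsilon^{-7(k-1)/4}$ with values in $\|\cdot\|_{1,-3/2}$.

By (2.1), the same bound holds for $\mathcal F_1$ with values in $\|\cdot\|'$. It also holds for
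$$\mathcal F_2(v)=e^{\operatorname{ad}s/2}\Big(\mathcal F_2(0)-i(\Lambda_{\omega(v)}-\Lambda_{\omega_1})N^{-1}F^\circ-i\Lambda_{\omega(v)}\bar\partial\big(N^{-1}e^{-s}\partial_he^s\big)\Big),$$
by (7.1) and the bound $\|\mathcal F(0)\|'\le C\varepsilon^2$, which follows from (5.6). Therefore
$$\|d\mathcal F_v-\mathcal L\|\le C\varepsilon^{-7/4}\|v\|\qquad\text{for }\|v\|\le c\,\varepsilon^{7/4}.$$

Together with Proposition 6.2, this shows that $v\mapsto v-\mathcal L^{-1}\mathcal F(v)$ preserves a ball of radius $C'\varepsilon^2$ and has Lipschitz constant $O(\varepsilon^{1/4})$ on it. For large $N$ we obtain a zero $v_*$ of $\mathcal F$ at which $d\mathcal F$ is invertible. The system is quasilinear, and its symbol at $v_*$ is close to that of $\frac12\Delta$. So $v_*$ is smooth. **We now fix $N$.**

### Adding the term $\operatorname{tr}R\wedge R$

The form $\operatorname{tr}R_{\hat\omega}\wedge R_{\hat\omega}$ satisfies the hypotheses of the first part of Lemma 5.2, because $\omega_0$ is Chern-flat and $TX|_{D_i}$ is pulled back from $C_i$. So it is $\partial\bar\partial$-exact. By Bott–Chern transgression, the same is true of $\operatorname{tr}R_\omega\wedge R_\omega$ for every Hermitian metric $\omega$.

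For a real invariant $(1,1)$-form $\beta'$, define $\mathcal F(v,\beta')$ by replacing $\omega(v)$ with $\omega=\omega(v)+\beta'$. Consider the equations
$$\mathcal F(v,\beta')=0,\qquad\beta'+t\,\mathcal G(\operatorname{tr}R_\omega\wedge R_\omega)=0$$
for invariant $(v,\beta')\in C^{4,1/2}\times C^{3,1/2}$. As $\mathcal G$ gains two derivatives, the left sides define a smooth map into $C^{2,1/2}\times C^{3,1/2}$. At $t=0$ and $(v_*,0)$, its derivative is block triangular and invertible. The implicit function theorem gives a solution for all small $t$.

By Lemma 2.1 and the discussion of (2.2), this solution satisfies
$$d(\|\Omega\|_\omega\omega^2)=0,\qquad F^\circ_{he^s}\wedge\omega^2=0,\qquad i\partial\bar\partial\omega=\frac1{2\kappa}\operatorname{tr}(F^\circ_{he^s})^2-t\operatorname{tr}R_\omega^2.\tag{7.2}$$

The pair $(\omega,he^s)$ is smooth. Suppose $\omega\in C^{k,1/2}$ with $k\ge3$. The second equation gives $he^s\in C^{k+2,1/2}$. Contract the third equation with $\omega$. Up to sign, the second-order part of its left side is
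$$g^{a\bar b}\big(\partial_a\partial_{\bar b}g_{c\bar d}-\partial_c\partial_{\bar b}g_{a\bar d}-\partial_a\partial_{\bar d}g_{c\bar b}+\partial_c\partial_{\bar d}g_{a\bar b}\big).$$
Differentiating $\vartheta=0$ in (2.1) shows that the last three terms cancel up to first-order terms. For small $t$, the contracted equation is thus a second-order elliptic system for $\omega$ with data in $C^{k,1/2}$. So $\omega\in C^{k+1,1/2}$, and we iterate.

Finally, let $V=(\operatorname{End}W)^{\oplus p}$, with the metric induced by $he^s$. Then $F_V\wedge\omega^2=0$ and
$$\operatorname{tr}F_V^2=2p(2N+1)\operatorname{tr}(F^\circ_{he^s})^2.$$
Take $p$ large and $t=1/\big(4p\kappa(2N+1)\big)$. Then (7.2) is (HS) with $\alpha'=-4t$. With Lemma 4.1, this proves Theorem 2. ∎

## 8. Proof of Theorem 3

### Necessity

Let $M\to\Sigma$ be of Fu–Yau type. We have $b_2^+(\Sigma)=3$ and $b_2(\Sigma)\le22$. Let $d$ be the dimension of the span of the two Chern classes in $H^2(\Sigma;\mathbb R)$. The Leray spectral sequence gives $b_1(M)=2-d$, and $b_2(M)=b_2(\Sigma)-d$ when $d\ge1$.

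For $M_r$ we have $d=2$, so $1\le r\le20$. For $M'_k$ we have $d=1$. Then $[d\theta]$ is a complex multiple of a nonzero real class, which must be primitive of type $(1,1)$. So $b_2^-(\Sigma)\ge1$, and $3\le k\le21$.

### The base

By [Ni, Cor. 1.12.3], an even lattice embeds primitively in the K3 lattice $\Lambda_{K3}$ if its signature fits and its corank exceeds the number of generators of its discriminant group. This applies to the negative definite root lattice $L=A_n$ for $0\le n\le19$.

The lattice $\Pi=\Lambda_{K3}/L=(L^\perp)^*$ has signature $(3,19-n)$, and $\Pi/L^\perp\cong\mathbb Z_{n+1}$. Fix a nonzero $b\in\Pi$ that generates this quotient. We choose Chern classes $c_1,c_2\in\Pi$ and a positive 3-plane $\Xi\subset\Pi_{\mathbb R}$ as follows.

*For $M_r$, take $n=20-r$.* Let $y_1,y_2\in L^\perp$ span a positive plane. For a large integer $l$, the plane spanned by $b+ly_1$ and $y_2$ is positive. Let $c_1,c_2$ be a basis of its intersection with $\Pi$. Let $\Xi$ be a generic positive 3-plane containing it.

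*For $M'_k$, take $n=21-k\le18$.* Let $y\in L^\perp$ have negative square and not be proportional to $b$. Let $c_1$ be the primitive vector on the ray of $b+ly$, and let $c_2=0$. The divisibility of $b+ly$ divides that of $b\wedge y$, so $c_1^2<-2$ for large $l$. Let $\Xi$ be a generic positive 3-plane in $c_1^\perp$.

In both cases $c_1,c_2$ generate $\Pi/L^\perp$. The roots orthogonal to $\Xi$ are exactly those of $L$. In the second case this holds because any other such root would project to a nonzero multiple of $c_1$, and so would have square less than $-2$.

By [KT], every positive 3-plane is the period of a hyperkähler K3 orbifold whose singularities are given by the orthogonal roots. So we obtain an orbifold $\Sigma$ with a single $A_n$ point, or none if $n=0$. In the first case we choose the complex structure whose holomorphic 2-form $\psi$ has class $c_1+\lambda c_2$, where $\lambda\notin\mathbb R$ solves $(c_1+\lambda c_2)^2=0$. In the second case we take any compatible complex structure and put $\lambda=i$.

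### Topology

Since $L$ is primitive, the smooth locus $\Sigma^\circ$ has $H_1=0$, $H_2=L^\perp$ and $H^2=\Pi$. We check that it is simply connected. The orbifold Euler number is
$$23-n+\tfrac1{n+1}>4.$$
So $\Sigma$ is not flat, and $\pi_1(\Sigma^\circ)$ is finite by the orbifold splitting theorem [BZ]. The universal cover is a K3 orbifold, whose orbifold Euler number is at most 24. Hence the group has order at most 5. It is therefore abelian, and so trivial.

Let $M$ be the $T^2$-orbibundle with classes $c_1,c_2$. These classes generate the local group $\Pi/L^\perp$, so the isotropy group injects into $T^2$ and $M$ is smooth. Removing the exceptional fibre does not change $\pi_1$ or $\pi_2$. So there is an exact sequence
$$0\to\pi_2(M)\to L^\perp\xrightarrow{(c_1,c_2)}\mathbb Z^2\to\pi_1(M)\to1.$$

Choose connection forms $\theta_1,\theta_2$ with harmonic curvatures, and put $\theta=\theta_1+\lambda\theta_2$. Then $d\theta$ is $\psi$ in the first case and is anti-self-dual in the second. In both cases $\Omega=\psi\wedge\theta$ is closed. It defines a complex structure with trivial canonical bundle, so $M$ is spin.

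In the first case $M$ is simply connected, with $H_2=\mathbb Z^r$ and Euler number zero. Its real classes of degree two and its class $p_1$ are pulled back from $\Sigma$, and $H^4(\Sigma;\mathbb R)$ pulls back to zero. By Wall's theorem, $M\cong M_r$.

In the second case $M$ is the product of $S^1$ with a simply connected spin 5-manifold with $H_2=\mathbb Z^k$. Such a 5-manifold is determined by $H_2$ [Sm], so $M\cong M'_k$.

### The equations

For every $u$, the metric $\omega=e^u\omega_\Sigma+i\theta\wedge\bar\theta$ is conformally balanced. Indeed, $\|\Omega\|_\omega\omega^2$ is a constant multiple of the closed form $e^u\omega_\Sigma^2+2\omega_\Sigma\wedge i\theta\wedge\bar\theta$. Let $V$ be the pullback of $\mathcal O\oplus T\Sigma^{\oplus p}$, with $p=0$ or $p=2$. Then $F_V\wedge\omega^2=0$.

The form
$$\eta=i\partial\bar\partial(i\theta\wedge\bar\theta)=\partial\theta\wedge\overline{\partial\theta}-\bar\partial\theta\wedge\overline{\bar\partial\theta}$$
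is a 4-form on $\Sigma$ with positive integral. Moreover,
$$\operatorname{tr}R\wedge R=\operatorname{tr}R_\Sigma\wedge R_\Sigma+2(\partial\bar\partial u)^2+i\partial\bar\partial(e^{-u}\rho)$$
for a real $(1,1)$-form $\rho$ on $\Sigma$ that does not depend on $u$. In the anti-self-dual case this is Fu and Yau's formula [FGV, Lemma 3.2]. When $d\theta=\psi$, the form $\theta$ is holomorphic. Then $T^*M$ is the holomorphic orthogonal sum of the pullback of $T^*\Sigma$ and $\mathcal O\theta$, and the formula holds with $\rho=0$.

Put $e^u=t^{-1}+f$ with $\int f=0$. The anomaly equation becomes
$$i\partial\bar\partial f\wedge\omega_\Sigma+\eta=\frac{\alpha'}4\Big[(1-p)\operatorname{tr}R_\Sigma^2+2\big(\partial\bar\partial\log(1+tf)\big)^2+i\partial\bar\partial\frac{t\rho}{1+tf}\Big].$$
At $t=0$ this is a Poisson equation. Since $\int\operatorname{tr}R_\Sigma^2>0$, it is solvable for exactly one $\alpha'$, which has the sign of $1-p$. Its linearization in $(f,\alpha')$ is an isomorphism of orbifold Hölder spaces. The implicit function theorem and elliptic regularity give smooth solutions for small $t>0$, with $\alpha'$ of the same sign. This proves Theorem 3. ∎

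Theorem 1 follows from Theorem 3 for $r\le20$, and from Theorem 2 applied to the figure-eight knot for $r\ge3$.
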